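\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ttor}{(\bC^\ast)^2}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cr}{cr}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Remark}[Proposition]{Remark}

\title[Components of the Log-critical locus]{Counting the components of the Log-critical locus of planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We refine the patchworking theorem of Lang and Renaudineau so that the Log-critical locus can be disconnected at chosen nodes. We show that the smooth Log-critical locus of a projective curve of degree $d$ can have any number of components between $1$ and $d^2$. For an arbitrary Newton polygon $\Delta$, either $\Delta$ is a kite and only one number occurs, or the numbers that occur form an interval which starts at $1$ and ends within an absolute constant of the upper bound $2\vol(\Delta)$. The proofs rest on the computation of the monodromy group of the Log-inflection points.
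\end{abstract}

\maketitle

\section{Introduction}

The first question about a real plane curve of given degree is how many components it can have, and Harnack's theorem answers it. The same question makes sense for a complex curve $C$ in a toric surface if the real part is replaced by the \emph{Log-critical locus} $\Cr(C)$. This is the closure of the set of critical points of
\[
C\cap\ttor\to\bR^2,\qquad (z,w)\mapsto(\log|z|,\log|w|).
\]
Mikhalkin \cite{Mikh} showed that $\Cr(C)$ is the preimage of $\bR P^1$ under the logarithmic Gauss map $\gamma:C\to\bC P^1$. For a generic curve with Newton polygon $\Delta$, this locus is smooth \cite{L19} and
\begin{equation}\label{eq:bounds}
1\leqslant b_0(\Cr(C))\leqslant\deg\gamma=2\vol(\Delta).
\end{equation}
Lang asked which values occur \cite[Question 2]{L19}.\smallskip

Simple Harnack curves \cite{Mikh} give the value $g+1$ for every polygon, where $g$ is the genus. The other general constructions known to us concern curves of degree $d$ in $\bC P^2$. By smoothing unions of lines, Lang \cite{L19} obtained the values from $\binom{d+1}{2}$ to $d^2$. Lang and Renaudineau \cite{LR} proved a patchworking theorem for $\Cr(C)$ and used it to obtain the values from $1$ to $\binom{d-1}{2}+1$. These two ranges miss $2d-3$ values.\smallskip

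In this paper we fill the gap (Theorem \ref{thm:plane}) and treat all Newton polygons (Theorem \ref{thm:main}). There is one exceptional family, the \emph{kites}, for which $b_0(\Cr(C))$ is always $g+1$. For any other polygon, every value allowed by \eqref{eq:bounds} occurs, except possibly the $c$ largest ones, where $c$ is an absolute constant. No value is missing if $\Delta$ has two long parallel edges. We do not know whether a value is ever missing outside the family of kites.\smallskip

As in \cite{L19,LR}, we follow the critical values of $\gamma$ relative to $\bR P^1$. In a patchwork, each node gives rise to two of them. Generically they lie on opposite sides of $\bR P^1$, and the Log-critical loci of the two branches get connected. This is the case treated in \cite{LR}. In a thin region of the space of coefficients they lie on the same side, and the two loci stay apart. Theorem \ref{thm:patchwork} shows that this can be arranged at many nodes at once. For this we need the critical values to vary as independently as possible. We deduce that from the monodromy of the Log-inflection points (Theorem \ref{thm:monodromy}), in the manner of Harris's uniform position principle. For ordinary flexes of plane curves, the monodromy was computed by Harris \cite{Har}, see also \cite{Kul}.

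\tableofcontents

\section{Setting}

\subsection{Lattice polygons}\label{sec:polygons}

Let $\Delta$ be a two-dimensional lattice polygon, considered up to affine automorphisms of $\bZ^2$. We write
\[
A=\Delta\cap\bZ^2,\qquad N=|A|,\qquad n=2\vol(\Delta),
\]
and $g$ for the number of interior lattice points. \emph{Row $j$} is the set of points of $A$ with second coordinate $j$.

We call $\Delta$ a \emph{kite} if all points of $A$ but two lie on a line, and these two lie on opposite sides of it at lattice distance $1$. The name is borrowed from \cite{LT}, with a slightly wider meaning. We will also need the \emph{pyramids}, the \emph{trapezoid} and the \emph{Klein triangle}:
\begin{gather*}
\Pi_d=\conv\{(0,0),(d,0),(0,1)\},\qquad \Theta=\conv\{(0,0),(2,0),(0,1),(1,1)\},\\
\Xi=\conv\{(1,0),(3,1),(0,3)\}.
\end{gather*}

A lattice triangle with only three lattice points is unimodular. This has the following consequences.
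\begin{itemize}
\item[(L1)] If row $0$ has at least two points and some higher row is non-empty, then row $1$ is non-empty. If row $0$ is the bottom edge and $g\geqslant1$, then row $1$ contains an interior point. (Join a lowest candidate to a primitive segment of row $0$.)
\item[(L2)] Any lattice polygon $\Delta'\subset\Delta$ can be enlarged to $\Delta$ one lattice point at a time. Each new point is at lattice distance $1$ from the edges that it sees. Coning these points in turn gives a convex subdivision of $\Delta$ into $\Delta'$, pyramids over edges of $\Delta'$, and unimodular triangles.
\end{itemize}

\begin{Lemma}\label{lem:polygons}
(a) A polygon that contains no copy of $\Theta$ is a kite, a pyramid $\Pi_d$ with $d\geqslant3$, or $\Xi$.

(b) If $\Delta$ contains a copy of $\Theta$ and $g\geqslant1$, then $\Delta$ contains a polygon with six lattice points of the form $\conv(\Theta\cup\{(j,-1)\})$.
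\end{Lemma}

\begin{proof}
(a) If no three points of $A$ are collinear, then $N\leqslant4$ by reduction modulo $2$. So $\Delta$ is the unimodular triangle, the unit square or $\conv\{(1,0),(0,1),(-1,-1)\}$, and these are kites. Otherwise, let row $0$ be a largest collinear subset of $A$, with $k+1\geqslant3$ points. Rows $\pm1$ have at most one point each. If there is no further row, then $\Delta$ is a kite or a pyramid, and $\Pi_2$ is a kite.

So let $m\in A$ be a lowest point of height $j\geqslant2$. The triangle $T$ spanned by $m$ and row $0$ has at most $k+3$ lattice points. Pick's formula gives $kj\leqslant k+2$. Hence $k=j=2$, and we may take $T=\conv\{(\pm1,0),(0,2)\}$. By (L2), a point that enlarges $T$ by one lattice point satisfies $m_2\geqslant-1$ and $2|m_1|+m_2\leqslant3$. Apart from $(\pm2,-1)$, each such point creates a copy of $\Theta$ or four collinear points. Thus $A$ has no other point of positive height, and row $-1$ is empty or consists of, say, $(2,-1)$. If there were a lower row, the same argument would give $(4,-2)\in A$ and then $(2,0)\in A$, which is false. So $\Delta$ is the kite $T$ or $\conv\{(-1,0),(0,2),(2,-1)\}\simeq\Xi$.

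(b) Suppose first that every copy of $\Theta$ has its long edge on $\partial\Delta$, and put one of them in standard position. As $g\geqslant1$, row $2$ is non-empty. So row $1$ has only two points, and row $2$ contains a point $(j,2)$ with $|j|\leqslant1$. For $j=\pm1$, the segment from $(1,0)$ to $(j,2)$ is the long edge of a copy of $\Theta$ and is not on $\partial\Delta$. Hence $\Delta$ contains $\conv\{(0,0),(2,0),(0,2)\}$. Each edge of this triangle is the long edge of a copy of $\Theta$. So the triangle equals $\Delta$, which contradicts $g\geqslant1$.

We may therefore assume that $\Theta\subset\Delta$ and $(j,-1)\in A$ for some $j$. One of $(j/2,0)$ and $((j+1)/2,0)$ belongs to $A$. It suffices to slide the long edge of $\Theta$ along row $0$ until it contains this point.
\end{proof}

\subsection{Logarithmic Gauss map and Log-critical locus}

Write $f=\sum_{m\in A}a_m\mathbf{x}^m$ with $\mathbf{x}=(z,w)$, and let $C$ be the closure of $\{f=0\}$ in the toric surface $X_\Delta$. We call $f$ \emph{non-degenerate} if its Newton polygon is $\Delta$ and $C$ is smooth and transverse to the toric boundary. The logarithmic Gauss map is $\gamma=d\log z/d\log w$. We compose it freely with real M\"obius transformations, since this does not affect $\Cr(C)=\gamma^{-1}(\bR P^1)$.

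For non-degenerate $f$, the map $\gamma$ has degree $n$. A simple tangency with the boundary lowers the degree by $1$, and a node lowers it by $2$, see \cite[Proposition 2.1]{MO}. The ramification points of $\gamma$ are the Log-inflection points, which we call \emph{flexes} for short. A non-degenerate curve has $R=2n+2g-2$ flexes, counted with multiplicity.

An \emph{oval} is a component of $\Cr(C)$ that contains no flex and along which $C$ is smooth and transverse to the boundary. Ovals persist under small perturbations of $f$. For non-degenerate $f$, the locus $\Cr(C)$ is smooth exactly when it is a union of ovals. We set
\[
\cB(\Delta)=\{b_0(\Cr(C))\mid f\text{ is non-degenerate and }\Cr(C)\text{ is smooth}\}.
\]

Put $D=z\,d/dz$. If row $0$ is the bottom edge and $f=\sum p_j(z)w^j$, then near the boundary point given by a simple root $\alpha$ of $p_0$ we have
\begin{equation}\label{eq:boundary}
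\gamma=-j\,\frac{p_j(\alpha)}{Dp_0(\alpha)}\,w^j+O(w^{j+1}),
\end{equation}
where $j\geqslant1$ is the least index with $p_j(\alpha)\neq0$.

\subsection{Viro polynomials and necks}

Let $\nu$ be a convex piecewise linear function inducing a lattice subdivision $\{\Delta_k\}$ of $\Delta$. Suppose that the truncations of $f$ to the cells are non-degenerate, with curves $C_k$. The \emph{Viro polynomial} is $f_t=\sum a_mt^{\nu(m)}\mathbf{x}^m$. We take $t>0$, since the argument of $t$ can be absorbed in $f$. As $t\to0$, the curve $C_t$ degenerates to the nodal curve $C_0=\bigcup C_k$, and the Gauss maps converge away from the nodes, see \cite[Section 2]{LR}. This only uses that $f_t$ becomes close to each truncation after a positive rescaling of $z$, $w$ and $f_t$. Following \cite{LR}, we call $f_t$ \emph{Log non-degenerate} if all the loci $\Cr(C_k)$ are smooth.

A node $p$ of $C_0$ is a root of the truncation of $f$ to an interior edge. Put this edge in row $0$, write the truncation of $f$ to the two adjacent cells as $\sum p_j(z)w^j$, and let $\alpha$ be the root. We set
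\[
q_p(f)=-\frac{p_1(\alpha)\,p_{-1}(\alpha)}{Dp_0(\alpha)^2}.
\]
By \eqref{eq:boundary}, this number is non-zero unless $p$ is a flex of one of its branches. If both cells are unimodular triangles, then $\pm q_p$ is the monomial given by the affine relation between their four vertices. The two vertices opposite to the edge have exponent $1$.

A \emph{neck} is an annulus in $C$ which $\gamma$ maps with degree $2$ onto a round disc centred on $\bR P^1$. It carries two critical values $v^+$ and $v^-$. If they are not real, then $\Cr(C)$ meets the neck in two arcs, and there are two cases.
\begin{itemize}
\item If $v^\pm$ lie on opposite sides of $\bR P^1$, both arcs cross the annulus. The neck is \emph{connected}. This is the connected deformation of \cite{LR}.
\item If $v^\pm$ lie on the same side, the covering is trivial over the other half-disc. So each arc returns to the boundary circle from which it started. The neck is \emph{disconnected}.
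\end{itemize}
A connected neck between two distinct ovals merges them, and a disconnected neck leaves both intact.

\section{Main results}

The first theorem allows both kinds of necks in a patchwork.

\begin{theorem}\label{thm:patchwork}
Let $f_t$ be a Log non-degenerate Viro polynomial whose Newton polygon is not a kite, and let $E$ be the set of nodes $p$ with $q_p(f)>0$. Assume that $|E|<N-3$ and that the differentials of the $q_p$, $p\in E$, are linearly independent at $f$. Let $E'$ be any subset of $E$.

Then for all small $t>0$ there is a polynomial $\tilde f$, tending to $f$ as $t\to0$, with the following property. The curve $C$ defined by $\tilde f_t$ has smooth Log-critical locus, and $(C,\Cr(C))$ is obtained from $(C_0,\Cr(C_0))$ by replacing the nodes in $E'$ with disconnected necks and all other nodes with connected necks.
\end{theorem}

The case $E=\emptyset$ is the situation of \cite[Theorem 1]{LR}. The next theorem extends \cite[Theorem 2]{LR} to the whole range allowed by \eqref{eq:bounds}.

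\begin{theorem}\label{thm:plane}
For all integers $d\geqslant1$ and $1\leqslant b\leqslant d^2$, some smooth curve of degree $d$ in $\bC P^2$ has a smooth Log-critical locus with exactly $b$ components.
\end{theorem}

For other toric surfaces we have the following dichotomy.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that the following holds for every lattice polygon $\Delta$.
\begin{enumerate}
\item[(a)] If $\Delta$ is a kite, then $\cB(\Delta)=\{g+1\}$.
\item[(b)] Otherwise $\cB(\Delta)=\{1,2,\dots,M\}$, where $2\vol(\Delta)-c\leqslant M\leqslant2\vol(\Delta)$.
\item[(c)] If $\Delta$ has two parallel edges of lattice length at least $c$, then $M=2\vol(\Delta)$.
\end{enumerate}
\end{theorem}

\begin{Remark}
The lower bound $g+1$ proposed in \cite[Conjecture 1]{L19} therefore holds if and only if $g=0$ or $\Delta$ is a kite. Part (a) also shows that kites must be excluded from Theorem \ref{thm:patchwork}.
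\end{Remark}

\begin{Remark}
A smooth projective toric surface other than $\bC P^2$ is an iterated toric blow-up of a Hirzebruch surface, so its fan has two opposite rays. Hence, for any ample line bundle $\mathcal L$ on any smooth projective toric surface and any $k\geqslant c$, all values in \eqref{eq:bounds} occur in $|\mathcal L^{\otimes k}|$. We have neither proved nor disproved that $M=2\vol(\Delta)$ for every polygon in (b).
\end{Remark}

These results rely on the following statement. Let $\cU\subset\bC^A$ be the Zariski open set of non-degenerate polynomials whose flexes are all simple.

\begin{theorem}\label{thm:monodromy}
If $\Delta$ is not a kite, then $\pi_1(\cU)$ acts on the $R$ flexes as the full symmetric group.
\end{theorem}

\section{Proofs of Theorems \ref{thm:patchwork} and \ref{thm:monodromy}}

We begin with the critical values of a neck. The pair of flexes on a neck was found in \cite{MR}, and the order of the leading term below in \cite[Theorem 4]{LR}. We need the next term as well.

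\begin{Lemma}\label{lem:neck}
Let $p_j(x)$ be finitely many holomorphic functions near $0$. Suppose that $p_0$ has a simple zero at $0$ and that $p_{\pm1}(0)\neq0$. For small $s>0$, the part of the curve $\sum_js^{|j|}p_j(x)w^j=0$ where $x$, $sw$ and $s/w$ are small contains a neck for $\gamma=dx/d\log w$, over a disc independent of $s$. Its critical values are
\[
v^\pm=\pm2\sqrt q+\mu q+O(|q|^{3/2}),
\]
where, with all functions evaluated at $0$,
\[
q=-s^2\,\frac{p_1p_{-1}}{(p_0')^2},\qquad
\mu=2\Big(\log\frac{p_1}{p_{-1}}\Big)'-2p_0'\Big(\frac{p_2}{p_1^2}-\frac{p_{-2}}{p_{-1}^2}\Big).
\]
The estimate is locally uniform in the $p_j$, so it can be differentiated with respect to holomorphic parameters.
\end{Lemma}

\begin{proof}
Put $X=sw$ and $Y=s/w$. The equation $p_0+\sum_{j>0}(p_jX^j+p_{-j}Y^j)=0$ has a holomorphic solution
\[
x=\alpha_+X+\alpha_-Y+\beta_+X^2+\beta_-Y^2+\beta_0XY+\cdots,
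\]
with
\[
\alpha_\pm=-\frac{p_{\pm1}}{p_0'},\qquad
\frac{\beta_\pm}{\alpha_\pm^2}=\frac{p_{\pm1}'}{p_{\pm1}}-\frac{p_0'p_{\pm2}}{p_{\pm1}^2}-\frac{p_0''}{2p_0'}.
\]
The curve is $XY=s^2$, and $\gamma=(X\partial_X-Y\partial_Y)x$ is a local coordinate on each of the two axes. So the preimage of a small disc is a neck when $s$ is small. Set $\alpha_+X=\sqrt q\,u$. Then $\alpha_-Y=-\sqrt q/u$ and
\[
\gamma=\sqrt q\,\Big(u+\frac1u\Big)+2q\Big(\frac{\beta_+}{\alpha_+^2}u^2-\frac{\beta_-}{\alpha_-^2}u^{-2}\Big)+O(|q|^{3/2}).
\]
The critical points are $u=\pm1+O(\sqrt{|q|})$, and the formula follows.
\end{proof}

For a Viro polynomial, the lemma applies with $x=\log(z/\alpha)$ at each node with $q_p\neq0$, and $q$ is equivalent to $q_p$ times a positive power of $t$. In particular, the neck is connected if $q_p\notin\bR_{\geqslant0}$. For a unimodular triangulation, the curves $C_k$ are lines and have no flexes. Hence $\cU$ and $\cB(\Delta)$ are non-empty.

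\begin{proof}[Proof of Theorem \ref{thm:monodromy}]
Let $G$ be the monodromy group, and note that $N\geqslant5$. For a non-zero complex linear form $\ell$ on $\bZ^2$, let $\partial_\ell$ be the derivation $\mathbf{x}^m\mapsto\ell(m)\mathbf{x}^m$. A smooth point $\mathbf{x}\in C\cap\ttor$ has ramification index at least $e$ if and only if, for some $\ell$,
\begin{equation}\label{eq:contact}
f(\mathbf{x})=\partial_\ell f(\mathbf{x})=\dots=\partial_\ell^ef(\mathbf{x})=0.
\end{equation}
This says that the functions $1,\ell,\dots,\ell^e$ on $A$ annihilate the vector $(a_m\mathbf{x}^m)$. Let $e\in\{2,3\}$. If $\ell$ takes at most $e+1$ values on $A$, then \eqref{eq:contact} forces $C$ to contain a \emph{cylinder} through $\mathbf{x}$, that is, a translate of a subtorus. The remaining solutions $(f,\mathbf{x},[\ell])$ form a vector bundle $I_e$ over an open subset of $\ttor\times\bC P^1$, so $I_e$ is smooth and irreducible.

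By (L1) and \eqref{eq:boundary}, a generic curve has no flex on the boundary. Thus the irreducibility of $I_2$ shows that $G$ is transitive. Let $H\subsetneq\bC^A$ be the closure of the image of $I_3$. Below, $\ell'$ denotes a linear form independent of $\ell$.\smallskip

\emph{Step 1. Some non-degenerate $f\in H$ has one double flex in $\ttor$ and $R-2$ simple flexes. The group $G$ contains a transposition. Unless $\Delta$ is a pyramid, it contains all transpositions of some set of four flexes.}

Near such a double flex, $I_2$ is smooth and has degree $2$ over $\bC^A$. So the first claim implies the second.

For $\Theta$ and $\Pi_3$, take the polynomials
\[
6z^2-4z+1+w(z-4)\qquad\text{and}\qquad 4-6z+4z^2-z^3+w.
\]
Their flexes are the roots of $(z-1)^2(10z^2+22z-5)$ and $(z-1)^2(z^2-4z+6)$ respectively. The flexes of $z^2+a+w(z-1)$ are the roots of $z^4+4az^3-6az^2+4az+a^2$, and a small loop around $a=0$ acts on them as a $3$-cycle. So the group of $\Theta$ is $\mathfrak S_4$.

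If $\Delta\supset\Theta$ or $\Delta=\Pi_d$, complete $\Theta$ or $\Pi_3$ to a subdivision as in (L2). The other cells are unimodular triangles and at most one copy of $\Pi_2$. Their Gauss maps have degree at most $2$, so their flexes are simple, as are those of the necks. The squared difference of the two colliding flexes is a holomorphic function of the coefficients. It converges as $t\to0$ to a function that has a zero but is not identically zero. By Hurwitz's theorem it has a zero for small $t$, which proves the first claim. Moreover, a generic loop in the space $\cU$ of $\Theta$ can be patchworked in the same way. Conjugating our transposition by such loops proves the last claim.

By Lemma \ref{lem:polygons}, only $\Xi$ remains, with $R=18$. Take
\[
f=z+z^3w+w^3+a\eps^6z^2w+\eps^5zw.
\]
The last two monomials are at distances $(1,2)$, $(2,4)$ and $(4,1)$ from the three edges, and the opposite vertex is at distance $7$. Rescale the local coordinates at the three boundary points by $\eps$, $\eps^{6/5}$ and $\eps^{5/6}$. As $\eps\to0$, the rescaled Gauss maps tend to
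\[
u^7+u^2+au,\qquad u^7+au^2,\qquad u^7+u,
\]
up to a non-zero constant in front of each monomial. For $a\neq0$, the last two have six simple critical points each. Those of the first solve an equation $c_1u^6+c_2u=a$. Its left-hand side has five distinct non-zero critical values, so its monodromy group is $\mathfrak S_6$. The claims follow as before.\smallskip

\emph{Step 2. Let $Z\subset(\bC^\ast)^A\setminus\cU$ be an irreducible hypersurface. Then a meridian of $Z$ moves at most $6$ flexes, and at most $2$ if $\Delta$ is a pyramid.}

Take $f$ generic in $Z$. The meridian fixes each simple flex at which $C$ is smooth and transverse to the boundary, so we count those. If $Z\subset H$, then $Z$ is dense in $H$ and Step 1 gives $R-2$ of them.

Assume $Z\not\subset H$. A flex at a transverse boundary point requires $p_1(\alpha)=0$ in \eqref{eq:boundary}, so row $1$ has at least two points. If there is no further row, the point lies on a cylinder. Otherwise row $2$ is non-empty by (L1), and a multiple flex also requires $p_2(\alpha)=0$. The two conditions together have codimension $2$. Therefore, off cylinders, all flexes at smooth transverse points are simple. It follows that $f$ is degenerate, so $Z$ is the discriminant of an edge or the discriminant of $\Delta$.

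In the first case, $C$ is smooth and has one simple tangency with the boundary, at which $\gamma$ is unramified. The Riemann--Hurwitz formula gives $R-2$ flexes.

The second case does not occur for pyramids. In that case $C$ is transverse to the boundary and its only singularity is a node \cite[Chapter 1]{GKZ}. The normalisation of $C$ has $R-6$ flexes, or $R-4$ if one component is a cylinder and is discarded. We must check that none of them lies over the node. A branch with direction $\ell$ has a flex there only if $1,\ell,\ell',\ell^2,\ell^3$ annihilate $(a_m\mathbf{x}^m)$. These five functions are independent for the form $\ell$ of the double flex in Step 1, hence for all but finitely many $[\ell]$. For each remaining $\ell$, either they have rank at least $4$, or $\ell$ takes two values and the branch is a cylinder. So a flex over the node occurs only in codimension $2$.\smallskip

\emph{Step 3. A meridian of a hyperplane $\{a_m=0\}$ fixes a flex.}

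If $m$ is the apex of a pyramid, the meridian is induced by the torus action and acts trivially. Otherwise $A'=A\setminus\{m\}$ has at least four points and is not collinear. For generic $\ell$, the families $1,\ell,\ell^2,\ell^3$ and $1,\ell,\ell^2,\ell'$ are both independent on $A'$. Indeed, if the second were always dependent, the affine functions would form a three-dimensional algebra separating the points of $A'$. So some $f$ supported on $A'$ satisfies \eqref{eq:contact} with $e=2$, $\partial_\ell^3f\neq0$ and $\partial_{\ell'}f\neq0$. This is a simple flex at a smooth point, and it persists for nearby polynomials.\smallskip

\emph{Conclusion.} Say that two flexes are in the same block if they are equal or their transposition belongs to $G$. The group $G$ permutes the blocks transitively. By Step 1 they have size at least $4$, or at least $2$ for a pyramid. An element that moves a block moves at least twice that many flexes. By Step 2, the action on the blocks therefore factors through the abelian group $\pi_1((\bC^\ast)^A)$. By Step 3, each standard generator of this group fixes one block, hence all of them. So there is only one block.
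\end{proof}

\begin{Corollary}\label{cor:indep}
Suppose that $\Delta$ is not a kite. Outside a proper algebraic subset of $\cU$, any $N-3$ of the $R$ critical values of $\gamma$ have independent differentials. Any $g$ of them have independent differentials with respect to the interior coefficients alone.
\end{Corollary}

\begin{proof}
By Theorem \ref{thm:monodromy} and analytic continuation, it suffices to find one such set at one point of $\cU$. Take a Viro polynomial for a unimodular triangulation. In the coordinates $\log a_m$, the form $d\log v_p^+$ tends to $\frac12d\log q_p$. A function on $A$ annihilated by all the $d\log q_p$ is affine. So these forms have rank $N-3$. An affine function vanishing on $\partial\Delta$ is zero, so they have rank $g$ on the interior coefficients.
\end{proof}

\begin{Lemma}\label{lem:open}
Suppose that $\Delta$ is not a kite. Let $E$ be a set of disjoint necks of the curve of $f\in\bC^A$, with $|E|<N-3$. Assume that the $v_e^+$, $e\in E$, are real and have independent differentials. Then an arbitrarily small perturbation of $f$ makes each neck of $E$ connected or disconnected, as prescribed.

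Suppose moreover that $|E|<g$, that the boundary coefficients of $f$ are non-zero, and that the independence holds with respect to the interior coefficients. Then the perturbation can preserve the arguments of the boundary coefficients.
\end{Lemma}

\begin{proof}
Consider the nearby polynomials for which all $v_e^+$ are real and, in the second case, the boundary arguments are unchanged. In suitable holomorphic coordinates they form an open subset of $\bR^k\times\bC^{N-k}$. Such a set lies in no proper analytic subset, so we may assume that Corollary \ref{cor:indep} applies to $f$.

Now fix the $v_e^+$ and, in the second case, the boundary coefficients. On the resulting complex manifold each $v_e^-$ has non-zero differential. So a small move makes all the $v_e^-$ non-real. A much smaller move then pushes each $v_e^+$ to the required side of $\bR P^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:patchwork}]
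For $p\in E$, divide $v_p^+$ by the appropriate power of $t$. By Lemma \ref{lem:neck}, the result converges to $2\sqrt{q_p}$ as a holomorphic function of $f$. By the inverse function theorem, a perturbation of $f$ tending to $0$ with $t$ makes all these $v_p^+$ real, with independent differentials. Apply Lemma \ref{lem:open}. The necks outside $E$ are connected because $q_p\notin\bR_{\geqslant0}$. No flex outside the necks has a real critical value, because $f_t$ is Log non-degenerate.
\end{proof}

\section{Curves with connected Log-critical locus}

In this section we prove the following.

\begin{Proposition}\label{prop:one}
If $\Delta$ is not a kite, then $1\in\cB(\Delta)$.
\end{Proposition}

We start from a rational curve with two ovals. It is similar to the building blocks of \cite[Section 5]{LR}, but we need to control the arguments of its coefficients.

\begin{Lemma}\label{lem:trapezoid}
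For any prescribed arguments of the four vertex coefficients, there is a non-degenerate polynomial with Newton polygon $\Theta$ whose Log-critical locus consists of two ovals, each containing one of the two boundary points of the long edge.
\end{Lemma}

\begin{proof}
Take $z^2+az+\sigma+w(z-\beta)$, where $\sigma=\pm1$, $a$ is near $1$, and $\beta\to\infty$ along a non-real ray. Up to scalars and the torus action, the four arguments are determined by $\arg(\sigma\beta^2)$, which can be anything. The Gauss map is
\[
\gamma=\gamma_0+\frac z{\beta-z},\qquad\gamma_0=\frac{2z^2+az}{z^2+az+\sigma}.
\]
The critical points of $\gamma_0$ are the roots of $az^2+4\sigma z+a\sigma$. Its critical values are $1\pm\sqrt{4\sigma/(4\sigma-a^2)}$, and they are real for $a=1$.

Choose $a=1+O(1/\beta)$ so that the corresponding critical values of $\gamma$ have a real difference. Their sum is $2-4\sigma/\beta+O(\beta^{-2})$, which is not real. So they lie on the same side of $\bR P^1$, and the double covering close to $\gamma_0$ contributes two ovals, with one pole each. The rest of the curve is a line, attached by a neck with $q\sim-1/\beta$. This neck is connected, so it adds no oval.
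\end{proof}

\begin{Lemma}\label{lem:induction}
Suppose that $\Delta\supset\Theta$ and $g\geqslant1$. Prescribe $\eta>0$ and the arguments of all boundary coefficients. Then some non-degenerate $f$ with these arguments has a smooth connected Log-critical locus and satisfies $|a_{m-e}a_{m+e}|<\eta|a_m|^2$ for any three consecutive lattice points $m-e,m,m+e$ of an edge.
\end{Lemma}

\begin{proof}
We argue by induction, starting from the polygon of Lemma \ref{lem:polygons}(b) and adding one lattice point at a time. None of the polygons that occur is a kite.\smallskip

\emph{Inductive step.} Let $\Delta=\conv(\Delta'\cup\{m_\ast\})$, and let $m_0,\dots,m_k$ be the successive lattice points of the edges of $\Delta'$ seen from $m_\ast$. The points $m_1,\dots,m_{k-1}$ become interior, so $k-1<g$. Write $a_\ast,a_0,\dots,a_k$ for the corresponding coefficients. By convexity,
\[
m_{i-1}+m_{i+1}-2m_\ast=c_i(m_i-m_\ast)\quad\text{with }c_i\geqslant2.
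\]
The two unimodular triangles adjacent to $[m_\ast,m_i]$ give
\[
q_i=\pm a_{i-1}a_{i+1}a_\ast^{c_i-2}/a_i^{c_i},\qquad0<i<k.
\]
The matrix of exponents of $a_1,\dots,a_{k-1}$ is negative definite. So we can choose their arguments to make all $q_i$ positive.

Apply the induction hypothesis to $\Delta'$, with these arguments and a small $\eta$, to get a polynomial $f'$ and a curve $C'$. Let $f=f'+a_\ast\mathbf{x}^{m_\ast}$ with $|a_\ast|\to0$. Then $C'$ is patchworked with one pyramid for each visible edge. Since $\eta$ is small, the curve of each pyramid is itself a chain of lines joined by necks. Altogether, $C$ consists of $C'$ and $k$ lines. Each line is joined to $C'$ by one neck, and consecutive lines are joined by $k-1$ further necks, with critical values $v_i^\pm$.

By (L1), each of the $k$ numbers $q_p$ of the first kind depends non-trivially on an interior coefficient of $f'$. Perturb these coefficients beforehand so that these $q_p$ are not real. The corresponding necks are then connected.

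Next, $v_i^+/|a_\ast|^{(c_i-2)/2}$ has a non-zero real limit. For $c_i>2$ this is Lemma \ref{lem:neck}. For $c_i=2$ the limit is a critical value of the curve of a pyramid. All ratios $a_{j-1}a_{j+1}/a_j^2$ along its base are real, so this curve is real up to the torus action. The two critical points $u\approx\pm1$ in the proof of Lemma \ref{lem:neck} are then fixed by complex conjugation, and the limit is again real.

For small $\eta$, the logarithmic differentials of these limits are close to $\frac12d\log q_i$. So a change of $a_1,\dots,a_{k-1}$ tending to $0$ with $a_\ast$ makes all $v_i^+$ real, with independent differentials. By the second part of Lemma \ref{lem:open}, we can disconnect these $k-1$ necks and keep the boundary arguments. Now $\Cr(C)$ is the connected sum of $\Cr(C')$ with $k$ ovals, so it is connected. Every new triple of consecutive points of an edge ends at $m_\ast$, so the required inequalities hold.\smallskip

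\emph{Initial step.} Here $\Delta'=\Theta$. The point $m_\ast$ sees the long edge and at most one other edge. If it sees another edge, then $g=2$, and we choose the argument at the common vertex of the two edges as above. Take $C'$ from Lemma \ref{lem:trapezoid}.

The coefficient $a$ of that lemma is an interior coefficient for $\Delta$. The numbers $q_p$ at the nodes on $C'$ are non-constant functions of $a$. For the long edge, this is because they have a pole when its two roots collide. For the other edge, $a$ is a coefficient of the adjacent row. So we can perturb $a$ to make these $q_p$ non-real. We can also make the two critical values $1\pm\sqrt{4\sigma/(4\sigma-a^2)}$ of the pyramid $\Pi_2$ non-real, so that its curve has a single oval. The two connected necks of the long edge merge this oval with the two ovals of $C'$ into one.

If there is a further line, we disconnect its neck with the pyramid exactly as in the inductive step. Its neck with $C'$ is connected, so $\Cr(C)$ is connected.
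\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
If $g=0$, a generic Viro polynomial for a unimodular triangulation gives a tree of lines joined by connected necks, hence a single oval. By Lemmas \ref{lem:polygons} and \ref{lem:induction}, only $\Xi$ remains. Take
\[
f=z+z^3w+w^3+\lambda zw(1+z+w),\qquad\lambda\to\infty,
\]
which is invariant under the cyclic permutation of the homogeneous coordinates. This is a patchwork of seven lines. The nine interior edges are the orbits of
\[
e_1=[(1,1),(2,1)],\qquad e_2=[(1,0),(2,1)],\qquad e_3=[(2,1),(3,1)].
\]
For $e_1$ and $e_2$ we have $q\sim\pm1/\lambda$. For $e_3$, apply Lemma \ref{lem:neck} to $p_{-1}=z$, $p_0=\lambda z+\lambda z^2+z^3$, $p_1=\lambda z$ and $p_2=1$, at the root $\alpha\sim-\lambda$. This gives $q\sim-\lambda^{-3}$ and $\mu\sim2/\lambda$.

For large $|\lambda|$, choose $\arg\lambda$ near $\pi/3$ so that $v^+-v^-$ is real for $e_3$. Then $v^++v^-\sim4q/\lambda$ is not real. So this neck is disconnected, and by symmetry so are the two others in its orbit. The remaining six necks are connected and form a spanning tree on the seven lines.
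\end{proof}

\section{Rational functions with many ovals}

We now prepare the construction of curves with almost $n$ ovals. Call a rational function \emph{split} if it has no critical value on $\bR P^1$ and the preimage of $\bR P^1$ has as many ovals as the degree. Each oval then contains exactly one pole. A function whose critical values all lie in one of the two half-planes of $\bC\setminus\bR$ is split. We will use that, for $\kappa+\kappa'\neq0$,
\begin{equation}\label{eq:twopoles}
\frac\kappa y+\frac{\kappa'}{y-a}\quad\text{has the critical values}\quad\frac{(\sqrt\kappa\pm\sqrt{-\kappa'})^2}{a}.
\end{equation}

\begin{Lemma}\label{lem:cluster}
There is $k_0\geqslant5$ with the following property. For all $k\geqslant k_0$ and $\xi\in\bC^\ast$, there is a polynomial $P=\prod_{m=1}^k(y-y_m)$ with simple roots such that $P'/P$ is split and all $\xi/P'(y_m)$ are real. Moreover, the map $(y_1,\dots,y_k)\mapsto(1/P'(y_m))_{m<k}$ is a submersion.
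\end{Lemma}

\begin{proof}
Suppose that functions of degree $d+1$ converge to a split function $\Gamma$ of degree $d$ away from one point $\zeta$, with $\Gamma(\zeta)\in\bR P^1$. Near $\zeta$ they cover a small disc around $\Gamma(\zeta)$ twice and its complement once. So a sphere of degree $1$ is attached by a neck. If this neck is disconnected, the functions are split.

By \eqref{eq:twopoles}, $2/y+1/(y-i)$ is split. Replace $2/y$ by $1/(y-i\delta)+1/(y+i\delta)$, with $\delta>0$ small. The new critical values are $\pm1/\delta+i+O(\delta)$, so the result is split. It stays split if we rotate its poles about $0$ by an angle $|\theta|\leqslant\theta_0$, for some $0<\theta_0<1/2$.

Now add poles $ix_4,\dots,ix_k$ of residue $1$, where $1\ll x_4\ll\dots\ll x_k$. By \eqref{eq:twopoles}, the critical values created at step $j$ are equivalent to $(\sqrt{j-1}\pm i)^2/(ix_j)$. These two numbers make an angle at most $\pi/3$ with $-i$. Thus $P'/P$ is split after any rotation by $|\theta|\leqslant\theta_0$. All $P'(y_m)$ lie in $(ie^{i\theta})^{k-1}\bR$. So a suitable $\theta$ exists as soon as $(k-1)\theta_0\geqslant\pi/2$.

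Finally, the numbers $1/P'(y_m)$ are the residues of $1/P$, and their sum is zero. If a variation $\dot P$, of degree less than $k$, is in the kernel of the differential, then $\dot P/P^2$ has no residues. So $\dot P/P^2=(Q/P)'$ with $\deg Q<k$. For $Q\neq0$, the polynomial $\dot P=Q'P-QP'$ has degree $\deg Q+k-1$. Hence $Q$ is constant and the kernel is a line.
\end{proof}

The critical values of $\sum\kappa_ju/(u-\beta_j)$ depend continuously on the distinct points $\beta_j\in\bC^\ast$ and on the weights $\kappa_j$, not all zero. Here a point $\beta_j$ of weight $0$ is counted as a double critical point.

\begin{Lemma}\label{lem:shape}
There is a function $F(u)=\sum_{j=1}^3\kappa_ju/(u-\beta_j)$, with $\kappa_j>0$ and $\sum\kappa_j=1$, such that the following holds. For each $\rho\in[0,1]$ there is $\lambda\in\bC^\ast$ for which the six points $\beta_j,\lambda\beta_j$ are distinct and all critical values of $\rho F(u)-(1-\rho)F(u/\lambda)$ lie in one half-plane of $\bC\setminus\bR$.
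\end{Lemma}

\begin{proof}
Take $\beta_1=1$, and distinct $\beta_2,\beta_3$ close to $3$ in the upper half-plane. Take weights proportional to $1,b,b$, with $b>0$ small. The four critical values of $F$ are close to $\beta_j/(\beta_j-1)$, $j=2,3$. So they lie in the lower half-plane.

For $\rho=1/2$, the function is a positive multiple of
\[
\varphi(u)+b\varphi(u/\beta_2)+b\varphi(u/\beta_3),\qquad\varphi(u)=\frac u{u-1}-\frac u{u-\lambda}.
\]
The critical values of $\varphi$ are $\big((\sqrt\lambda+1)/(\sqrt\lambda-1)\big)^{\pm1}$, at $u=\pm\sqrt\lambda$. Choose $\lambda=4+O(b)$ so that the two perturbed critical values $v^\pm$ have a positive ratio. From now on $\varphi=3/(5-u-4/u)$ denotes the function for $\lambda=4$. Then
\[
\log(v^+v^-)=b\big(\psi(\beta_2)+\psi(\beta_3)\big)+O(b^2),\qquad\psi(\beta)=\tfrac13\varphi(2/\beta)+3\varphi(-2/\beta).
\]
The function $\psi$ is real, and $\psi'(3)=\frac{16}9\big(\frac9{25}-\frac{81}{1225}\big)>0$. So both $v^\pm$ lie in the upper half-plane. The other eight critical values are close to $\varphi(\beta_j)$ and $\varphi(4\beta_j)$, $j=2,3$. They also lie in the upper half-plane, since $\varphi'(3)>0$ and $\varphi'(12)>0$. This fixes $F$.

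For $\rho\neq1/2$, take $\lambda=e^{i\delta}$ with $\delta$ real and small. Four critical values are close to those of $(2\rho-1)F$. By \eqref{eq:twopoles}, the other six are equivalent to $\kappa_j(\sqrt\rho\pm\sqrt{1-\rho})^2/(i\delta)$. It remains to choose the sign of $\delta$.
\end{proof}

Let $\Delta$ lie between heights $0$ and $h$, both attained, and suppose that it is not a kite. If row $i$ is non-empty, let it consist of the points $(l_i,i),\dots,(l_i+d_i,i)$. Given a large constant $K$, call the row \emph{long} if $d_i\geqslant K$. All other rows with $0\leqslant i\leqslant h$, including the empty ones, are \emph{short}. On each non-empty short row, fix a polynomial $p_i(z)$ with generic positive coefficients.

\begin{Proposition}\label{prop:rows}
There is an absolute constant $K$ such that one can choose, on the long rows, polynomials
\[
p_i=c_iz^{l_i}\prod_{j=1}^{12}(z-\zeta_{ij})^{k_{ij}},\qquad k_{ij}\geqslant k_0,\qquad\sum_jk_{ij}=d_i,
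\]
with the following properties.
\begin{enumerate}
\item The first and last coefficients of each $p_i$ have prescribed arguments.
\item If rows $i$ and $i+1$ are long, then $\Gamma_i=D\log(p_i/p_{i+1})$ is split of degree $24$. Its derivatives at $0$ and $\infty$, in the coordinates $z$ and $1/z$, have prescribed arguments.
\item The coefficients in (1) and the derivatives in (2) have independent differentials with respect to $\omega=(c_i,\zeta_{ij})$.
\item No $\zeta_{ij}$ is a root of the polynomial of an adjacent row. For $0<i<h$, the number $\tau_{ij}=D\log(p_{i+1}/p_{i-1})(\zeta_{ij})$ is not real.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\zeta_1,\dots,\zeta_{12}$ be the fourth roots of $\beta_1,\beta_2,\beta_3$. Give each of them a quarter of the corresponding weight, and denote these weights by $\kappa_j'$. The six sums $\sum\kappa_j'\zeta_j^m$, $0<|m|\leqslant3$, vanish. Together with $\sum\kappa_j'\log\zeta_j$, they have independent differentials, by Vandermonde's determinant.

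Choose $k_{ij}=d_i\kappa_j'+O(1)$. By the implicit function theorem, for any $\Lambda_i\in\bC^\ast$ we can find $\zeta_{ij}=\Lambda_i(\zeta_j+O(1/d_i))$ such that
\[
\sum_jk_{ij}\zeta_{ij}^m=0\quad\text{for }0<|m|\leqslant3
\]
and $\prod_j\zeta_{ij}^{k_{ij}}$ has any given argument. The choice of $c_i$ then gives (1). The six power sums and the product still have independent differentials, which gives (3).

Choose the $\Lambda_i$ successively so that $(\Lambda_{i+1}/\Lambda_i)^4$ is the number $\lambda$ of Lemma \ref{lem:shape} for $\rho=d_i/(d_i+d_{i+1})$. By compactness of $[0,1]$, finitely many values of $\lambda$ suffice, and the conclusion of that lemma holds with a uniform margin. Up to a real affine map, $\Gamma_i$ is obtained from $\rho F(u)-(1-\rho)F(u/\lambda)$, $u=(z/\Lambda_i)^4$, by changing weights and rescaled poles by $O(1/K)$. So for large $K$, the function $\Gamma_i$ has ramification index exactly $4$ at $0$ and $\infty$, and its other critical values lie in one half-plane $\mathbb H_i$.

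To obtain (4), move the roots slightly while keeping the power sums and the products fixed. Each $\zeta_{ij}$ is non-constant on this manifold, which gives the first assertion. It suffices to show that $\tau_{ij}$ is non-constant as well. Suppose that an adjacent row is long. The function $\zeta\mapsto\zeta/(\zeta-\zeta_{ij})^2$ cannot agree at twelve points with a linear combination of the $\zeta^m$, $|m|\leqslant3$. So $\tau_{ij}$ varies with the roots of that row. Suppose now that both adjacent rows are short. They cannot both be single points: by convexity they would be the two extreme rows, and $\Delta$ would be a kite. So $p_{i+1}/p_{i-1}$ is not a monomial, and $\tau_{ij}$ varies with $\zeta_{ij}$.

It remains to obtain (2). Write $\Gamma_i=\Gamma_i(0)+az^4+\cdots$. Keep the products fixed and change the power sums slightly, row after row. For any small $\delta\in\bC^\ast$, depending on $i$, we can arrange that
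\[
\Gamma_i=\Gamma_i(0)+a\big((z-\delta)^4-\delta^4\big)+o(1)z^4+O(z^5).
\]
Then $\Gamma_i'(0)=-4a\delta^3$, and the three nearby critical values are $\Gamma_i(0)-a\delta^4(1+o(1))$, where $\Gamma_i(0)$ is an integer. Prescribing $\arg\Gamma_i'(0)$ leaves three choices of $\arg\delta$. The corresponding values of $-a\delta^4$ differ by cube roots of unity, so one of them lies in $\mathbb H_i$. Do the same at $\infty$. All critical values of $\Gamma_i$ now lie in $\mathbb H_i$.
\end{proof}

\section{Proofs of Theorems \ref{thm:plane} and \ref{thm:main}}

We assemble the rows by a floor decomposition, in the sense of \cite{BM}, and disconnect almost all necks.

\begin{Proposition}\label{prop:many}
There is an absolute constant $c'$ such that, if $\Delta$ is not a kite and has $S$ short rows, then $\max\cB(\Delta)\geqslant n-c'S$.
\end{Proposition}

\begin{proof}
Let $\nu(0),\dots,\nu(h)$ be a generic strictly convex sequence, and consider
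\[
f=\sum_it^{\nu(i)}p_i(z)w^i.
\]
The convex hull of two consecutive non-empty rows is a cell of the induced subdivision, unless it is a segment. We call it a \emph{strip}. The Gauss map of the strip between two long rows is $\Gamma_i$. Any other cell contains only left ends of rows, or only right ends. Since $\nu$ is generic, it contains exactly three lattice points. So it is a unimodular triangle, which we call left or right.\smallskip

\emph{Step 1. Choice of the arguments.} Let $e$ be an edge between two left triangles. The triangle to the right of $e$ has its third vertex $m(e)$ at a height between those of the ends of $e$. All left triangles containing $m(e)$ lie between $e$ and the strips. Order these edges by decreasing vertical extent. Then $a_{m(e)}$ occurs in $q_e$ with exponent $1$, and it occurs in no earlier $q_{e'}$.

If $e$ separates a left triangle from the strip between two long rows $i$ and $i+1$, then by \eqref{eq:boundary}, $\pm q_e$ is $\Gamma_i'(0)$ times a monomial in the first coefficients of the rows. The same statements hold on the right.

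Let $E$ consist of the edges of the second kind, and of those of the first kind for which $m(e)$ is in a long row. By Proposition \ref{prop:rows}, there is a parameter $\omega_0$ at which all $q_e$, $e\in E$, are positive and have independent differentials. Only $O(S)$ interior edges of triangles are not in $E$. Each long row accounts for at most four elements of $E$, so $|E|<N-3$.\smallskip

\emph{Step 2. Splitting the multiple roots.} Let $\zeta=\zeta_{ij}$ and $k=k_{ij}$. Replace $(z-\zeta)^k$ by $\prod_m(z-\zeta e^{\eps y_m})$, and put $P(y)=\prod(y-y_m)$. If $i\in\{0,h\}$, take $\eps=t$ and any $P$ from Lemma \ref{lem:cluster}. Otherwise define $\eps>0$ by
\[
\eps^{k+2}=t^{(\nu(i-1)+\nu(i+1))/2-\nu(i)}.
\]
In the coordinate $x=\log(z/\zeta)=\eps y$, we have $p_i=\eps^kU(x)P(y)$, where $U$ is holomorphic and bounded away from $0$ on a fixed disc. After a positive rescaling of $w$, the equation $f=0$ becomes
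\begin{equation}\label{eq:local}
UP(y)+\eps^2\big(p_{i+1}w+p_{i-1}w^{-1}\big)+\sum_{|r|\geqslant2}\eps^{2|r|}O(\eps^k)w^r=0.
\end{equation}
Let $V(x)=\sqrt{-p_{i-1}p_{i+1}}/U$ and $r_m=V(\eps y_m)/P'(y_m)$. Apply Lemma \ref{lem:neck} in the variable $y$, with $s=\eps^2$. The neck at $y_m$ has the critical values
\[
\pm2\eps^2r_m+2\eps^5r_m^2\tau_{ij}+o(\eps^5).
\]
Since $\tau_{ij}$ is not real, the neck is disconnected as soon as $r_m$ has a non-zero limit and $\im r_m=O(\eps^4)$.

Start with the polynomials $P$ given by Lemma \ref{lem:cluster} for $\xi=V(0)$, at $\omega=\omega_0$ and $t=0$. For each of them, require $r_1,\dots,r_{k-1}$ to keep their real values. When all the $\eps$ vanish, these equations decouple and are submersive. So they have a solution $(y_m)$ depending holomorphically on $\omega$ and on the parameters $\eps$. The last residue is then almost real, because
\[
\sum_{m=1}^kr_m=\frac{\eps^{k-1}}{2\pi\sqrt{-1}}\oint\frac{V(x)\,dx}{\prod_m(x-\eps y_m)}=O(\eps^{k-1})
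\]
and $k\geqslant5$; the integral is over a fixed small circle. Hence all these necks are disconnected for small $t$ and $\omega$ near $\omega_0$.\smallskip

\emph{Step 3. The necks of $E$.} As $t\to0$, the modified polynomials $p_i$ converge to the original ones, uniformly in $\omega$. For $e\in E$, the function $v_e^+$ divided by a power of $t$ therefore converges to $2\sqrt{q_e}$. So for some $\omega$ tending to $\omega_0$, all these $v_e^+$ are real and have independent differentials. By Lemma \ref{lem:open}, an arbitrarily small further perturbation disconnects the necks of $E$.\smallskip

\emph{Step 4. Counting ovals.} Each triangle whose interior edges all belong to $E$ contributes one oval.

Consider a root $\zeta$ of multiplicity $k$ of a long row $i$, and the strip between rows $i$ and $i+1$; the strip below is similar. In the coordinates $y$ and $X=\eps^2w$ of \eqref{eq:local}, the curve converges to
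\[
U(0)P(y)+p_{i+1}(\zeta)X=0.
\]
The same holds for $i=0$ after rescaling $w$. Thus $\eps\,d\log w/d\log z$ converges to $P'/P$. This function has $k-1$ ovals that avoid $y=\infty$. Each passes through one root $y_m$, which corresponds to a disconnected neck or to a boundary point. So they give $k-1$ ovals of $C$.

Suppose that row $i+1$ is also long. We claim that the last oval of $P'/P$ and the oval of $\Gamma_i$ through $\zeta$ combine into one more oval of $C$. Fix a large $L$ and consider the annulus $L\eps\leqslant|x|\leqslant1/L$. There $|p_i|\gg\eps^{k+2}$. So the relevant branch of $C$ is $w=\mathrm{const}\cdot(p_i/p_{i+1})(1+o(1))$, uniformly on a slightly larger annulus. By Cauchy's estimates,
\[
\frac{d\log w}{d\log z}=\frac kx\,(1+\vartheta),
\]
where $\vartheta$ and $x\vartheta'$ are small for large $L$ and small $t$. Hence $\Cr(C)$ crosses the annulus in two arcs, which join the two ovals. The oval of $\Gamma_i$ contains no other pole. If it passes through $0$ or $\infty$, that point corresponds to a boundary point or to a neck of $E$. This proves the claim.

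A strip between two long rows therefore contributes $d_i+d_{i+1}$ ovals, which is twice its area. A strip with one long row falls short of twice its area by at most $K+12$. The strips between short rows have total area at most $KS$, and only $O(S)$ triangles fail to contribute. So $C$ has at least $n-c'S$ ovals. They survive a small generic perturbation, which makes $f$ non-degenerate and, by Corollary \ref{cor:indep}, makes $\Cr(C)$ smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) For a kite we can write $f=az^{-1}+p(w)+a'zw^j$. The function $w$ has degree $2$ on $C$. Its involution $\iota(z,w)=(a/(a'zw^j),w)$ has $2g+2$ fixed points. Take $\gamma=d\log(z^2w^j)/d\log w$, so that $\gamma\circ\iota=-\gamma$. Then all fixed points lie on $\Cr(C)$, and $\iota$ reverses the orientation of $\Cr(C)$ induced by $\gamma$.

Since $\Delta$ has no vertical edge, the poles of $\gamma$ are zeros of $dw$ in $\ttor$, so they are fixed by $\iota$. Every oval contains a pole and is therefore invariant. An orientation-reversing involution of a circle has two fixed points. So a smooth $\Cr(C)$ has exactly $g+1$ ovals.\smallskip

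(b) We first show that $\cB(\Delta)$ is an interval. Since $N-3\geqslant2$, Corollary \ref{cor:indep} gives a dense Zariski open subset of $\cU$ on which any two critical values have independent differentials. In this connected set, the walls where a critical value is real are immersed real hypersurfaces. Two critical values are real at the same time only in real codimension $2$. So any two curves with smooth Log-critical locus can be joined, after a small perturbation, by a path along which the critical values cross $\bR P^1$ one at a time.

The number of ovals is the number of cycles of the monodromy permutation of $\gamma$ along $\bR P^1$. Each crossing multiplies this permutation by a transposition, so it changes that number by exactly one. Hence $\cB(\Delta)$ is an interval. It starts at $1$ by Proposition \ref{prop:one}.

Now choose coordinates in which the height $h$ of $\Delta$ is its lattice width. By the inequality of Fejes T\'oth and Makai \cite{FM}, $\vol(\Delta)\geqslant\frac38h^2$. So some horizontal chord has length at least $\frac38h$. By concavity, the chord at height $i$ has length at least $\frac38\min(i,h-i)$. A row whose chord has length at least $K+2$ is long. Thus the number of short rows is bounded by an absolute constant, and Proposition \ref{prop:many} gives the bound on $M$.\smallskip

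(c) Make the two edges horizontal. If $c\geqslant K+2$, then all rows are long, and Proposition \ref{prop:many} gives $M=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
For $d=1$, the Gauss map of a generic line is an isomorphism. For $d\geqslant2$, the standard triangle of size $d$ is not a kite. Lang constructed a smooth curve of degree $d$ whose Log-critical locus is smooth with $d^2$ components \cite[Theorem 2]{L19}. So $M=d^2$ in Theorem \ref{thm:main}(b).
\end{proof}

\begin{thebibliography}{GKZ94}

\bibitem[BM09]{BM}
E.~Brugall\'e and G.~Mikhalkin, \emph{Floor decompositions of tropical curves: the planar case}, Proceedings of the G\"okova Geometry-Topology Conference 2008 (2009), 64--90.

\bibitem[FM74]{FM}
L.~Fejes T\'oth and E.~Makai Jr., \emph{On the thinnest non-separable lattice of convex plates}, Studia Sci. Math. Hungar. 9 (1974), 191--193.

\bibitem[GKZ94]{GKZ}
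I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[Har79]{Har}
J.~Harris, \emph{Galois groups of enumerative problems}, Duke Math. J. 46 (1979), 685--724.

\bibitem[Kul17]{Kul}
Vik.~S.~Kulikov, \emph{On the monodromy of the inflection points of plane curves}, arXiv:1703.10430.

\bibitem[Lan19]{L19}
L.~Lang, \emph{Amoebas of curves and the Lyashko--Looijenga map}, J. London Math. Soc. 100 (2019). Numbering as in arXiv:1701.01720.

\bibitem[LR21]{LR}
L.~Lang and A.~Renaudineau, \emph{Patchworking the Log-critical locus of planar curves}, arXiv:2103.02576.

\bibitem[LT20]{LT}
L.~Lang and I.~Tyomkin, \emph{A note on the Severi problem for toric surfaces}, arXiv:2007.11550.

\bibitem[Mik00]{Mikh}
G.~Mikhalkin, \emph{Real algebraic curves, the moment map and amoebas}, Ann. of Math. 151 (2000), 309--326.

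\bibitem[MO06]{MO}
G.~Mikhalkin and A.~Okounkov, \emph{Geometry of planar log-fronts}, arXiv:math/0608018.

\bibitem[MR16]{MR}
G.~Mikhalkin and A.~Renaudineau, \emph{Tropical limit of log-inflection points for planar curves}, arXiv:1612.04083.

\end{thebibliography}

\end{document}
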